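# Topology of light rings for general extremal black holes without $\mathbb Z_2$ symmetry or circularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological number of light rings is well understood for non-extremal black holes in circular spacetimes, but for extremal ones it has been computed only in special cases. We obtain a general formula. For a stationary, axisymmetric spacetime with $N$ horizons, the topological number for each rotation sense is $W^\pm=-N+Z^\pm/2$. Here $Z^\pm$ counts the branches of the speed-of-light surfaces that end on the extremal horizons. The proof uses no field equations, reflection symmetry or circularity, and it allows NUT charge. Every integer $W^\pm\geq-1$ occurs for a single black hole, so the two classes found for the Kerr-Newman Taub-NUT family are not exhaustive. Nevertheless, a single spherical black hole always has a light ring. For the extremal Kerr-Newman Taub-NUT family we locate the topological phase transition exactly: a prograde light ring exists, and is then unique, if and only if $4q^6>27m^2a^4$.

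## I. Introduction

Light rings are null geodesics that follow the symmetries of a stationary, axisymmetric spacetime. They are closely tied to shadows and ringdown, so it is useful to know what the mere presence of a horizon implies about them.

Cunha, Berti and Herdeiro [1] assigned a winding number to each light ring. Cunha and Herdeiro [2] showed that the sum of these numbers is $W=-1$ for each rotation sense outside a non-extremal black hole. With Novo, they extended this to $W=-N$ for $N$ non-extremal horizons of spherical or toroidal topology [3]. Recent work treats higher dimensions [4] and expresses stability through curvature [5]. All of these studies assume circularity, meaning that the planes orthogonal to the Killing orbits are integrable.

Less is known at extremality. For circular spacetimes, Guo and Gao [6] found a retrograde light ring and left the prograde question open; see also Refs. [7, 8]. The extremal Kerr-Newman black hole loses its exterior prograde ring at $a=m/2$ [9, 10]. Wu and Wei [11] computed $W$ for the Kerr-Newman Taub-NUT family, which has no $\mathbb Z_2$ symmetry. At extremality they found $W^-=-1$, and $W^+=-1$ or $0$ according to a sign evaluated at one distinguished latitude of the horizon. Their argument uses the explicit metric, in particular the uniqueness of that latitude.

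Here we compute $W^\pm$ for general extremal horizons. The answer depends on the *light surface*, on which the Killing field generating the horizon is null. This surface is known to meet the extremal Kerr horizon [12, 13]. We show that each branch ending on a horizon contributes $+1/2$ to the topological number. The formula contains the topological numbers of Refs. [2, 3, 11] and also holds at the phase transitions.

Section II states the assumptions. Section III reduces $W^\pm$ to a count on the boundary and treats non-extremal horizons. Section IV gives the general formula, its consequences and three examples, and Sec. V discusses the results. Three proofs are placed in the appendices.

## II. Stationary and axisymmetric spacetimes

Consider a smooth, time-oriented, four-dimensional spacetime with commuting Killing fields $\partial_t$ and $\partial_\phi$. Let $X$ be the space of their orbits outside the horizons and off the axis. We assume that
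$$D=g_{t\phi}^2-g_{tt}g_{\phi\phi}>0\quad\text{on }X.\tag{1}$$
Components such as $g_{tr}$ or $g_{\phi\theta}$ are unrestricted, and $g_{\phi\phi}$ may change sign.

There are $N_s$ spherical and $N_t$ toroidal horizons, with $N=N_s+N_t$. After an arc at infinity is attached, $X$ is a half-disc with $N_s$ half-discs removed along the axis and $N_t$ discs removed from the interior. We call the horizons and infinity the *ends*, and the corners where they meet the axis the *poles*. Let $x\ge0$ vanish to first order on the ends, with $x=1/r$ at infinity. Let $y\geq0$ vanish to first order on the axis.

Near each boundary point we assume that there is a constant basis $(\xi,\eta)=(\partial_T,\partial_\psi)$ of Killing fields, oriented like $(\partial_t,\partial_\phi)$, in which the metric on the orbits is a positive multiple of
$$-\mathcal N\,dT^2+y^2(d\psi-\omega\,dT)^2 .\tag{2}$$
Here $\xi+\omega\eta$ is future directed, $\mathcal N$ and $\omega$ are $C^1$ up to the boundary, and $\mathcal N>0$ away from the ends. The ends are of three kinds:

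- **Non-extremal horizon:** $\mathcal N=xB$.
- **Extremal horizon:** $\mathcal N=x^2B$ and $\omega=-xk$, with $\xi$ equal to one Killing field $\zeta$, the generator, along the whole horizon.
- **Infinity:** the same as an extremal horizon, with $\xi=\partial_t$ and $k=0$ at $x=0$.

In each case $B$ and $k$ are $C^1$ up to the boundary, and $B>0$ there. We write $\Omega_H$ for the $\partial_\phi$ component of $\zeta$.

These are the usual regularity conditions. On a smooth degenerate Killing horizon one has $g(\zeta,\zeta)=O(x^2)$ and $g(\zeta,\eta)=O(x)$. The only restriction is then $B>0$, which says that $D/y^2$ vanishes to exactly second order. Conical singularities are allowed. So are Misner strings, since $\eta$ may differ between axis segments.

As an illustration, take the Kerr-Newman Taub-NUT metric with $m>0$ and $a\geq0$,
$$ds^2=-\frac{\Delta}{\Sigma}(dt-h\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}(P\,d\phi-a\,dt)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,\tag{3}$$
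where
$$\begin{gathered}\Delta=r^2-2mr+a^2+q^2-n^2,\qquad P=r^2+a^2+n^2,\\ h=a\sin^2\theta-2n\cos\theta,\qquad \Sigma=P-ah=r^2+(n+a\cos\theta)^2.\end{gathered}$$
In the northern half choose $\xi=\partial_t$, $\eta=\partial_\phi-2n\partial_t$ and $y=\sin\theta$. Put $\hat P=r^2+(n+a)^2$ and $\hat h=a+2n/(1+\cos\theta)$. Then
$$\mathcal N=\frac{\Delta\Sigma^2}{(\hat P^2-\Delta\hat h^2y^2)^2},\qquad \omega=\frac{a\hat P-\Delta\hat h}{\hat P^2-\Delta\hat h^2y^2}.\tag{4}$$
The expression $\hat P^2-\Delta\hat h^2y^2$ is positive near the northern half of the boundary, and the conditions above can be read off. At an extremal horizon one first replaces $\xi$ by $\zeta=\partial_t+aP(m)^{-1}\partial_\phi$, which is a positive multiple of $\partial_t+a\hat P(m)^{-1}\eta$. The southern half follows from $(n,\theta)\to(-n,\pi-\theta)$.

## III. Topology for non-extremal black holes

### A. Light rings

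By Eq. (1), each orbit has two null directions. After fixing a unit of length, write them as
$$K_\pm=\cos\alpha_\pm\,\partial_t+\sin\alpha_\pm\,\partial_\phi,\qquad \tan\alpha_\pm=H_\pm=\frac{-g_{t\phi}\pm\sqrt D}{g_{\phi\phi}}.\tag{5}$$
The functions $H_\pm$ are the potentials of Refs. [1, 2]. The angles $\alpha_\pm$, defined modulo $\pi$, remain smooth where $g_{\phi\phi}=0$.

Let $K$ be the constant-coefficient Killing field that equals $K_\pm$ at a given point. Killing's equation gives $\nabla_KK=-\frac12\nabla g(K,K)$. This vector is orthogonal to the timelike orbit, so it is proportional to $K$ only if it vanishes. Differentiating $g(K_\pm,K_\pm)=0$ gives, at the chosen point,
$$d\,g(K,K)=\mp2\sqrt D\,d\alpha_\pm .\tag{6}$$
Hence the light rings of sense $\pm$ are the zeros of $v^\pm=\nabla\alpha_\pm$, whether or not the spacetime is circular.

At a light ring the Hessians obey the same relation as Eq. (6). A non-degenerate ring has winding number $w=-1$ at a saddle of $\alpha_\pm$ and $w=+1$ at an extremum. The topological number $W^\pm$ is the winding number of $v^\pm$ along the boundary of a compact region containing all rings of that sense. It equals $\sum w$ when there are finitely many rings, and it agrees with the definition in Refs. [2, 11].

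An orientation-preserving change of Killing basis multiplies $d\alpha_\pm$ by a positive function. Near the boundary we may therefore use the basis of Eq. (2), in which
$$H_\pm=\omega\pm\sqrt{\mathcal N}/y .\tag{7}$$
The reflection $\phi\to-\phi$ exchanges the two senses. We give the proofs for the sense $+$ and drop the label.

### B. Topological charge from the boundary

We use Morse's boundary formula [14]. Let $Y$ be a compact surface such that $\nabla\alpha\ne0$ on $\partial Y$ and $\alpha|_{\partial Y}$ has non-degenerate critical points. Then
$$W=\chi(Y)-\mu.\tag{8}$$
Here $\chi$ is the Euler characteristic. The integer $\mu$ is the number of minima minus the number of maxima of $\alpha|_{\partial Y}$, counting only those at which $\alpha$ increases into $Y$. This is the Poincaré–Hopf theorem, with the boundary term evaluated by counting passages of $\nabla\alpha$ through the inward normal. It therefore applies to angle-valued functions.

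Equation (7) gives the following boundary behavior.

- Near the axis, away from the ends, $y^2\partial_yH\to-\sqrt{\mathcal N}<0$.
- Near a non-extremal horizon, including its poles, $2y\sqrt x\,\partial_xH\to\sqrt B>0$.
- Near an extremal horizon or infinity, $H=x(\sqrt B/y-k)$. In a neighborhood of each pole this implies
$$H>0,\qquad\partial_xH>0,\qquad\partial_yH<0.\tag{9}$$
At infinity the first two inequalities hold along the whole arc.

Light rings can thus approach the boundary of $X$ only at an extremal horizon. Suppose they do not, so that $W$ is defined.

Choose $\epsilon$ small and then $\delta$ small. Let $Y=\{x\geq\epsilon,\ y\ge\delta\}$, with rounded corners. It contains all the rings, and $\chi(Y)=1-N_t$. On its axis sides and corners, the inward conormal is a non-negative combination of $dx$ and $dy$, whereas $\partial_yH<0$. These parts do not contribute to $\mu$.

The rest of $\partial Y$ consists of one curve $\sigma_j$ near each end. We perturb these curves slightly so that $\alpha|_{\sigma_j}$ has non-degenerate critical points. Let $e_j$ be the number of all its minima minus the number of all its maxima. On a closed curve $e_j=0$. On an arc $e_j=1$, because $\alpha$ increases toward both endpoints. Thus $\sum e_j=N_s+1$.

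Let $\nu_j$ be the same count, restricted to the points where $\alpha$ increases toward the end. Then $\mu=\sum(e_j-\nu_j)$, and Eq. (8) becomes
$$W=-N+\sum_j\nu_j .\tag{10}$$
At infinity and at a non-extremal horizon we have $\partial_xH>0$, so $\nu_j=0$. If no horizon is extremal, it follows that $W^\pm=-N$. The results of Refs. [2, 3] therefore hold without circularity and in the presence of NUT charge.

## IV. Topology for extremal black holes

### A. The topological number

The light surface $g(\zeta,\zeta)=0$ of an extremal horizon has two parts, on which $\zeta$ is parallel to $K_+$ or to $K_-$. Near the horizon they project to the curves $H_\pm=0$ in the basis $(\zeta,\eta)$.

Let $Z_j^\pm$ be the number of branches of this curve in $X$ that run into the $j$th horizon. A curve that touches the horizon and leaves it again supplies two branches. Appendix A shows that, when no rings of that sense lie near the horizon, $Z_j^\pm$ is finite and even and
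$$\nu_j=\tfrac12Z_j .\tag{11}$$
Together with Eq. (10), this gives the main result.

**Theorem.** *Under the assumptions of Sec. II, suppose that the light rings of sense $\pm$ do not accumulate at an extremal horizon. Then*
$$\boxed{\,W^\pm=-N+\tfrac12Z^\pm\,}\tag{12}$$
*where $Z^\pm$ is the sum of $Z_j^\pm$ over the extremal horizons.*

Generically, $Z^\pm$ can be read from the near-horizon geometry. On the horizon define
$$u_\pm=\sqrt B/y\mp k,\qquad F=y^2k^2-B=-y^2u_+u_- .\tag{13}$$
The function $F$ is a positive multiple of the $x^2$ coefficient of $g(\zeta,\zeta)$. We call an interval between consecutive zeros on which $F>0$ a *belt*. The generator is spacelike just outside a belt. Since $k\neq0$ on a belt, we assign it the sense $\operatorname{sgn}k$. Let $b^\pm$ be the total number of belts of each sense.

Suppose that $F$ has only simple zeros. The same then holds for $u_\pm$. With $\theta$ a coordinate along the horizon, away from the poles we have
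$$(\partial_xH_\pm,\ x^{-1}\partial_\theta H_\pm)\to\pm(u_\pm,\ u_\pm')\neq0\qquad(x\to0).$$
So light rings cannot accumulate at the horizon. By the implicit function theorem applied to $H_\pm/x$, exactly one branch ends at each zero of $u_\pm$. Therefore
$$W^\pm=-N+b^\pm .\tag{14}$$
If $u_\pm$ has a single critical point $\theta_c$, its sign there decides whether $b^\pm$ is $0$ or $1$. This special case is the criterion of Ref. [11].

Appendix B shows that $k$ has a fixed sign on each smooth extremal horizon of a circular spacetime. One of $u_\pm$ is then positive everywhere. A single circular black hole with a smooth horizon thus has
$$\min(W^+,W^-)=-1.\tag{15}$$

### B. Existence and stability of light rings

The value $W=0$ does not decide whether a ring exists, but the light surface gives further information.

**Corollary 1.** *For a single spherical horizon, light rings of sense $\pm$ can be absent only if the horizon is extremal, $Z^\pm=2$ and $\pm\Omega_H>0$. In particular, at least one light ring always exists, and both senses occur if $\Omega_H=0$.*

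*Proof.* Suppose there is no ring of sense $+$. Then $W^+=0$, so the horizon is extremal and $Z^+=2$. Follow one branch away from the horizon. It is a regular level curve of $\alpha$, so it leaves every compact subset of $X$. Along it, $\zeta$ is null and future directed.

The curve cannot approach an interior point of an axis segment. The direction of $K_+$ tends there to that of $\eta$, which is constant along the segment and independent of $\zeta$. By Eq. (9), the curve also avoids the poles of the horizon.

Nor can it return to the horizon. Since $X$ is simply connected, $\alpha$ lifts to a real function. This function would be constant on the boundary of the enclosed region, and so would have an extremum inside.

The curve therefore reaches infinity. There the future null direction of sense $+$ is $\partial_t+H\eta$ with $H>0$, whose $\partial_\phi$ component is positive. Hence $\Omega_H>0$. ∎

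Without circularity, perturbed photons feel a gyroscopic force, so the usual stability argument does not apply. Appendix C shows that the winding number still decides the matter. A non-degenerate ring with $w=-1$ has an exponentially growing mode. One with $w=+1$ has none if $\mathrm{Ric}(K,K)\ge0$, and we call it mode stable. Equation (12) then gives the following count.

**Corollary 2.** *Suppose the rings of one sense are finite in number and non-degenerate, and that $\mathrm{Ric}(K,K)\geq0$ on them. Then*
$$\#\{\text{unstable}\}-\#\{\text{mode stable}\}=N-\tfrac12Z^\pm .\tag{16}$$

Under these conditions, two belts of the same sense on a single black hole force a mode-stable ring.

### C. Example 1: Extremal Kerr-Newman Taub-NUT black holes

Set $m^2+n^2=a^2+q^2$ in Eq. (3), so that $\Delta=(r-m)^2$. No ring is tangent to $\partial_t$, since $g_{tt}=\partial_rg_{tt}=0$ would require $\Delta'=0$. For $K=\lambda\partial_t+\partial_\phi$,
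$$g(K,K)=\frac{\Delta\sin^2\theta}{\Sigma}(\mathcal R^2-\Theta^2),\qquad \mathcal R=\frac{P-a\lambda}{r-m},\qquad\Theta=\frac{\lambda-h}{\sin\theta}.\tag{17}$$
The identity $\Sigma=(r-m)\mathcal R+a\Theta\sin\theta$ shows that $\mathcal R$ and $\Theta$ cannot vanish together. A ring of sense $\pm$ is therefore given by $\Theta=\pm\mathcal R$ and $\mathcal R'=\Theta'=0$. Differentiating $(r-m)\mathcal R$ and $\Theta\sin\theta$ twice gives
$$\begin{aligned}\mathcal R'=0&\ \Rightarrow\ \mathcal R=2r,\qquad \mathcal R''=\frac2{r-m},\\ \Theta'=0&\ \Rightarrow\ \Theta\cot\theta=-2(n+a\cos\theta),\qquad\Theta''=\frac{\Theta}{\sin^2\theta}+2a\sin\theta .\end{aligned}\tag{18}$$

Put $\tau=\mp\cot\theta$ and $s=\pm a\sin\theta$. At a ring, Eq. (18) and the identity for $\Sigma$ yield
$$n=\tau(r+s),\qquad r+s=m+\tfrac12r(1+\tau^2)>0 .\tag{19}$$
For $n=0$ this gives $\tau=0$ and $r=2(m\mp a)$. For $n\ne0$, eliminating $r$ gives
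$$2m=n(\tau^{-1}-\tau)\pm a\sqrt{1+\tau^2}.$$
Clearing the denominator and squaring produces a nonzero polynomial in $\tau$, so there are finitely many rings. At each of them,
$$\mathcal R\mathcal R''>0,\qquad\Theta\Theta''=4r\,[\,r(1+\tau^2)+s\,]>0 .$$
By Eq. (17), every ring is a non-degenerate saddle. The number of rings is thus exactly $-W^\pm$.

It remains to find $Z^\pm$. For $a=0$ the generator is timelike outside the horizon, and $Z^\pm=0$. For $a>0$ it corresponds to $\lambda=P(m)/a$, for which
$$\mathcal R=r+m,\qquad\Theta=\frac{m^2+(n+a\cos\theta)^2}{a\sin\theta}.$$
Both are positive, so $Z^-=0$. The light surface is $r=\Theta(\theta)-m$. By Eq. (18), every critical point of $\Theta$ is a strict minimum, so there is exactly one. Hence $Z^+=2$ if $\min\Theta\le2m$, including equality, and $Z^+=0$ otherwise.

In the plane $(p,s)=(a\cos\theta,a\sin\theta)$, the condition $\min\Theta\leq2m$ says that the circle of radius $a$ meets the unbounded convex region $2ms\geq m^2+(n+p)^2$. This happens exactly when $a\geq a_c$, where $a_c$ is the distance from the origin to that region.

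Parametrize its boundary by $n+p=mz$ and $s=m(1+z^2)/2$. The nearest point satisfies $p+sz=0$, so
$$2n=mz(3+z^2),\qquad a_c=\tfrac m2(1+z^2)^{3/2}.$$
Solving the cubic gives
$$a_c=\frac m2\left[1+4\sinh^2\!\Big(\frac13\operatorname{arcsinh}\frac nm\Big)\right]^{3/2}.\tag{20}$$

There is a simpler form in terms of the charge. Let $c=(2a/m)^{2/3}$. The increasing function $c^3+3c^2$ equals $4+4n^2/m^2$ at $c=1+z^2$. Hence $a<a_c$ is equivalent to $4a^2+3m^2c^2<4(m^2+n^2)$. By extremality this reads $3m^2c^2<4q^2$, and cubing gives the complete classification:

| Range | $W^+$ | Prograde rings | $W^-$ | Retrograde rings |
|---|---|---|---|---|
| $4q^6>27m^2a^4$ | $-1$ | exactly one | $-1$ | exactly one |
| $4q^6\le27m^2a^4$ | $0$ | none | $-1$ | exactly one |

For $n=0$ we recover $a_c=m/2$. For $q=0$ there is no exterior prograde ring, whatever the NUT charge.

For $(m,n)=(3,1)$ the transition lies at $a\approx1.609$. For $m=a=2$ it lies at $|n|=432^{1/6}\approx2.75$. These values correct the estimates $1.57$ and $3.96$ in the arXiv version of Ref. [11]. The difference appears to come from the terms $a^4\cos^2\theta+2a^2n\cos\theta$ in its extremal radial equation, which should read $a^2\cos^2\theta+2an\cos\theta$.

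### D. Example 2: Electrovacuum horizons

A smooth, axisymmetric, degenerate electrovacuum horizon with spherical sections and zero cosmological constant has the near-horizon geometry of an extremal Kerr-Newman black hole [15, 16]. Its function $F$ is therefore, up to a positive factor, that of Example 1 with $n=0$.

In terms of the parameters of that solution, the area is $A=4\pi(m^2+a^2)$. The sum of the squared electric and magnetic charges is $Q^2=m^2-a^2$. There is one belt if $3A>20\pi Q^2$, and none if $3A<20\pi Q^2$. If every extremal horizon is of this kind and none is at the threshold, Eq. (14) gives
$$W^++W^-=-2N+\#\{\text{extremal horizons with }3A>20\pi Q^2\}.\tag{21}$$
Arbitrary matter may be present away from the horizons. For instance, $N$ collinear Majumdar–Papapetrou black holes each have $A=4\pi Q^2$. They have $W^\pm=-N$ for all masses and separations.

### E. Example 3: Black holes with arbitrary topological numbers

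Consider
$$ds^2=-\Big(1-\frac mr\Big)^2dv^2+2\,dv\,dr+r^2\big[d\theta^2+S^2(d\phi-\varpi\,dv)^2\big].\tag{22}$$
Here $S/\sin\theta>0$ and $\varpi$ are smooth functions of $(r,\cos\theta)$. Take $S=\sin\theta$ near the axis, and $S=\sin\theta$, $\varpi=0$ at large $r$. Near $r=m$ take
$$\varpi=\Omega_H-\kappa(\theta)\,\frac{r-m}{m^2}.$$
The metric is asymptotically flat and has a smooth extremal horizon at $r=m$. Since $H_\pm=\varpi\pm(r-m)/(r^2S)$, the belts of sense $\pm$ are the intervals where $\pm\kappa(\theta)S(m,\theta)>1$.

With $S=\sin\theta$, we can choose $\kappa$ so that $\kappa S$ crosses $+1$ and $-1$ transversally any prescribed even numbers of times. By Eq. (14), *every pair of integers $W^+,W^-\geq-1$ occurs, for any $\Omega_H$.*

If $\varpi$ depends only on $r$, the metric is circular. Indeed, it becomes block diagonal under
$$dv=dt+\frac{r^2dr}{(r-m)^2},\qquad d\phi=d\tilde\phi+\frac{\varpi r^2dr}{(r-m)^2}.$$
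Take $\kappa$ constant and let $S(m,\theta)$ oscillate. This realizes every pair allowed by Eq. (15). In particular, the retrograde number can differ from $-1$ even in a circular spacetime.

## V. Conclusions and discussions

Each horizon contributes $-1$ to the topological number, and each branch of the light surface ending on an extremal horizon contributes $+1/2$. A topological phase transition therefore occurs when the number of these branches changes. Generically this means that a belt appears, disappears, splits or merges.

For a single extremal black hole the list of possible values is complete. All pairs $W^\pm\geq-1$ occur, and circularity restricts them exactly by Eq. (15). The value $W^-=-1$ found in Ref. [11] is not universal, although the existence of a retrograde ring is.

Some cases remain open. We have not treated horizons on which $D/y^2$ vanishes to higher than second order, or anti-de Sitter asymptotics. Orbits on the horizon itself are not counted. The metrics of Example 3 are not required to satisfy an energy condition. It would be interesting to know whether physically reasonable matter can support two belts of the same sense, since Corollary 2 would then give a stable light ring.

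## Appendix A: Proof of $\nu=Z/2$

The statement is an analogue of the classical formula $1-Z/2$ for the index of a planar gradient at an isolated critical point whose level set has $Z$ branches [17]. The proof below does not assume that the light surface meets the horizon transversally.

We need one further fact from Morse theory with boundary [18]. Let $f<0$ be a function without critical points on a surface $U$ with boundary. Suppose that $\{f\le c\}$ is compact for every $c<0$, and that $f|_{\partial U}$ has finitely many critical points, all non-degenerate. Then
$$\chi(U)=\mu(f),\tag{A1}$$
with $\mu$ defined as in Eq. (8). Indeed, as $c$ increases, an inward minimum adds a 0-cell to $\{f\le c\}$ and an inward maximum adds a 1-cell. The other boundary critical points leave its homotopy type unchanged.

**The collar.** Let $R$ be the region between the horizon and its curve $\sigma$, including $\sigma$ and excluding the horizon. For a spherical horizon, cut $R$ off along two sides $y=y_0$ lying where Eq. (9) holds. The number $y_0$ is fixed before $\epsilon$, and $\delta<y_0$. Then $\chi(R)=e$, where $e=1$ for a spherical horizon and $e=0$ for a toroidal one.

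Let $f$ be the slope of $K_+$ in one fixed basis $(\zeta,\eta)$. The slopes in two such bases are related by $f\mapsto c_1f/(1+c_2f)$ with $c_1>0$. So for small $\epsilon$ the function $f$ is finite on $R$ and tends uniformly to zero at the horizon. It has no critical points, and $df$ is a positive multiple of $d\alpha$.

Round the corners of $R$. Choose $\partial R$ generically, so that $f|_{\partial R}$ has simple zeros and non-degenerate critical points. By Eq. (9), $f$ is positive and monotonic along the sides. At the corners it is positive, and $df$ is never a positive multiple of the inward conormal. The zeros and critical points of $f|_{\partial R}$ are thus finite in number, and $\nu$ equals the inward count $\mu(f)$ on $\partial R$.

**The zero set.** The set $f=0$ is a closed one-dimensional submanifold of $R$, with boundary on $\sigma$. Collapse the horizon to a point and adjoin it to $R$. This produces a closed disc on which $f$ is continuous.

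A component of the zero set that missed $\sigma$ would give a Jordan curve in this disc, possibly through the added point. The function $f$ would have a nonzero extremum inside that curve, which is impossible.

The zero set therefore consists of $M$ arcs from $\sigma$ to $\sigma$ and $Z$ arcs from $\sigma$ to the horizon, with $M$ and $Z$ finite. There are $2M+Z$ sign changes on $\sigma$. Since $\sigma$ is either closed or has $f>0$ at both endpoints, $Z$ is even.

Let $U_\pm=\{\pm f>0\}$. Cutting along an arc raises the Euler characteristic by one, so
$$\chi(U_+)+\chi(U_-)=e+M+Z.\tag{A2}$$

**The count.** Write $\nu=\nu_++\nu_-$ according to the sign of $f$. Equation (A1) gives
$$\nu_-=\chi(U_-).$$
Applied to $-f$ on $U_+$, it shows that $\chi(U_+)$ is the number of maxima minus the number of minima of $f|_{\partial U_+}$ at which $f$ increases outward.

The set $\partial U_+$ has $M+Z/2+e$ arcs. On each of them $f$ tends to zero at both ends, so the maxima outnumber the minima by one. If $\partial U_+$ is instead a circle, the excess of maxima and the number $M+Z/2+e$ are both zero. Subtracting the total count from the outward count gives
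$$\nu_+=\chi(U_+)-(M+Z/2+e).$$
Adding $\nu_-$ and using Eq. (A2), we obtain $\nu=Z/2$. ∎

## Appendix B: The sign of $k$ in circular spacetimes

Away from the poles, use coordinates $(v,\psi,x,\theta)$ that are smooth across the horizon, with $\zeta=\partial_v$ and $\eta=\partial_\psi$. Since $\zeta$ is normal to the horizon, $g_{v\theta}=O(x)$ and $g_{vx}\neq0$ there.

Let $G_{ij}$ be the orbit metric, equal to $\gamma>0$ times Eq. (2). Then $G^{\psi v}=k/(xB\gamma)$, while $G^{\psi\psi}$ is smooth at $x=0$.

By the Frobenius theorem, circularity means that the one-forms $\mathcal A^i=G^{ij}(g_{jx}dx+g_{j\theta}d\theta)$ are closed. We have
$$\mathcal A^\psi=\frac{k\,g_{vx}}{B\gamma}\bigg|_{x=0}\frac{dx}{x}+\text{smooth terms}.$$
Closedness requires the coefficient of $dx/x$ to be independent of $\theta$. A change of $\eta$ multiplies $k|_{x=0}$ by a positive constant. Hence $k$ is everywhere positive, everywhere negative or identically zero on the horizon. For near-horizon geometries, the corresponding constancy was derived from the field equations in Ref. [19].

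## Appendix C: Stability without circularity

Let $K$ be the Killing field tangent to a ring, and let $L=\nabla K$. A neighboring null geodesic is described by a Jacobi field $J$ with constant $g(J,K)$. By adding a Killing field to $J$, we may set this constant to zero. We then work on the Euclidean plane $K^\perp/K$, which is isomorphic to the tangent plane of $X$.

The map $L$ is antisymmetric and $LK=0$. On this plane it therefore acts as a number $\beta$ times a rotation by $\pi/2$. Differentiating $\nabla_KK=-\frac12\nabla g(K,K)$ and using the Killing identity $\nabla_VL=R(V,K)$ gives
$$\mathcal U\equiv-\tfrac12\operatorname{Hess}g(K,K)=R(\,\cdot\,,K)K+L^2 .$$
Thus $\operatorname{tr}\mathcal U=\rho-2\beta^2$, where $\rho=\mathrm{Ric}(K,K)$. By Sec. III A, a non-degenerate ring has $w=\operatorname{sgn}\det\mathcal U$.

In a frame carried along by the flow of $K$, both $L$ and $\mathcal U$ are constant and $\nabla_KJ=\dot J+LJ$. The Jacobi equation becomes
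$$\ddot J+2L\dot J+\mathcal UJ=0.$$
Its characteristic exponents $\Lambda$ satisfy
$$\Lambda^4+(\rho+2\beta^2)\Lambda^2+\det\mathcal U=0.\tag{C1}$$

If $\det\mathcal U<0$, one root $\Lambda^2$ is positive and the ring is unstable.

Suppose instead that $\det\mathcal U>0$ and $\rho\geq0$. Since $\mathcal U$ is symmetric, $4\det\mathcal U\le(\operatorname{tr}\mathcal U)^2$. The discriminant of Eq. (C1) is therefore at least
$$(\rho+2\beta^2)^2-(\rho-2\beta^2)^2=8\rho\beta^2\geq0.$$
The two roots $\Lambda^2$ are real, with positive product and non-positive sum. Both are negative, so no mode grows exponentially. Circular spacetimes have $\beta=0$, and the argument then reduces to those of Refs. [1, 5].
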